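\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\LARGE\bfseries The Price of Pairwise Tests in Hypothesis Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given hypotheses $H_1,\ldots,H_n$ and an unknown target $P$, we want a hypothesis
whose distance to $P$ is at most $C\cdot\OPT+\eps$ with high probability. Here the
distance is an arbitrary integral probability metric, accessed through optimal
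tests between pairs of hypotheses. We determine the number of tests needed, up to
logarithmic factors, for every $C\geq3$. There are algebraic numbers
\[
 C_1=3,\quad C_2=2+\sqrt3,\quad C_3\approx3.893,\quad C_4\approx3.952,\quad\ldots
\]
increasing to $4$ such that the answer is $\tilde\Theta(n^{1+1/k})$ for
$C_k\leq C<C_{k+1}$. In particular, a nearly linear number of tests suffices
exactly when $C\geq4$. The algorithms use $O(\eps^{-2}\log(n/\delta))$ target
samples, where $\delta$ is the failure probability. For total variation, we prove
that algorithms based on the masses of Scheff\'e sets need
$\Omega(\min\{n/\delta,n^2\})$ queries for every $C<2+\sqrt3$. Thus the
$1/\delta$ dependence of Aamand, Aliakbarpour, Chen, and Silwal (COLT 2026) is
optimal for such algorithms, and Zou's recent nearly linear algorithm had to use
other tests.
\end{abstract}

\section{Introduction}

A general way to estimate a distribution is to test candidates against one another
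in pairs. This idea underlies the estimators of Le~Cam and
Birg\'e~\cite{LeC73,Bir83}, the minimum distance method~\cite{Yat85,DL01}, and
Baraud's estimators for general losses~\cite{Bar21}. It applies to any loss for
which two candidates can be told apart optimally. We ask how many tests it needs
in order to reach a given approximation factor.

Let $\cF=-\cF$ be a class of measurable functions from $\cX$ to $[-1,1]$, and
write $Af=\int f\,dA$. The \emph{integral probability metric} (IPM) generated by
$\cF$ is $d(A,B)=\sup_{f\in\cF}(Af-Bf)$~\cite{Mul97}. Examples include total
variation, the Kolmogorov distance, the Wasserstein distance $W_1$ on a space of
diameter one, and distances defined by classes of neural networks. Given
hypotheses $H_1,\ldots,H_n$ and a target $P$, put $\OPT=\min_i d(P,H_i)$. We seek
an index $j$ such that, with probability at least $1-\delta$,
\begin{equation}\label{eq:goal}
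 d(P,H_j)\leq C\cdot\OPT+\eps .
\end{equation}
Each pair $i\neq j$ comes with a \emph{discriminator} $f_{ij}\in\cF$ that attains
$d(H_i,H_j)$. In total variation, this is the centered indicator of the Scheff\'e
set on which $H_i$ has the larger density. A \emph{query} asks for the mean of one
discriminator under $P$ or under any one hypothesis.

\paragraph{Statistical guarantees.}
The minimum distance method attains $C=3$ from $O(\eps^{-2}\log(n/\delta))$ target
samples~\cite{Yat85,DL01}, and its proof works for every IPM. Already in total
variation, a smaller factor requires a sample size that grows with the
domain~\cite{BKM19,AACS26}. So the relevant range is $C\geq3$.

\paragraph{Computational guarantees.}
Earlier algorithms are stated for total variation. Using Scheff\'e sets, one can
attain factor $3$ with $O(n^2)$ queries~\cite{MS08}, and factor $9$~\cite{AFJ18}
or even $4$~\cite{ABS24} with nearly linearly many. Aliakbarpour, Bun, and
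Smith~\cite{ABS24} also attained factor $3$ in nearly linear time, with a
polynomial dependence on $1/\delta$. Aamand, Aliakbarpour, Chen, and
Silwal~\cite{AACS26} reduced the number of queries to $\tilde O(n/\delta)$. They
called the remaining dependence on $\delta$ the \emph{high probability conundrum}.

Zou~\cite{Zou26} removed this dependence by testing each hypothesis against a
pointwise weighted median of all the densities. Pointwise quantiles also give fast
improper algorithms with factor $2$~\cite{KST26,AAC26}. These methods rely on the
fact that total variation is an $L_1$ distance. They leave open whether pairwise
tests could do as well, what is possible for other distances, and what happens
between the factors $3$ and $4$. Our results address these questions;
Table~\ref{tab} gives a summary.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
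\toprule
Result & Factor & Queries & Comments\\
\midrule
Modified minimum distance~\cite{MS08} & $3$ & $O(n^2)$ & \\
Semi-distance threshold~\cite{AACS26} & $3$ & $\tilde O(n/\delta)$ & $\delta>1/n$\\
Aliakbarpour, Bun, and Smith~\cite{ABS24} & $4$ & $\tilde O(n)$ & \\
Weighted medians~\cite{Zou26,AAC26} & $3$ & not pairwise
  & total variation, time $\tilde O(n/\eps^2)$\\
\midrule
Theorem~\ref{thm:upper} & $C_k$ & $\tilde O(n^{1+1/k})$ & every IPM\\
Theorem~\ref{thm:lower} & $<C_{k+1}$ & $\Omega(n^{1+1/k})$ & $W_1$, $\delta<1/(2n)$\\
Theorem~\ref{thm:tv} & $<2+\sqrt3$ & $\Omega(\min\{n/\delta,n^2\})$ & total variation\\
\bottomrule
\end{tabular}
\caption{Proper selection from pairwise tests. Query bounds are for fixed $\eps$
and $k$, and $\tilde O$ hides logarithms of $n$ and $1/\delta$.}
\label{tab}
\end{table}

For $k\geq1$, let $\lambda_k$ be the positive root of
\begin{equation}\label{eq:root}
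 \lambda^k=1+2\sum_{s=0}^{k-2}\lambda^s,
\end{equation}
and set $C_k=2+\lambda_k$. The sequence $C_k$ is strictly increasing, and
$4-2^{1-k}\leq C_k<4$ (Lemma~\ref{lem:thresholds}).

\begin{theorem}[Fast selection in every IPM]\label{thm:upper}
Let $n\geq2$, $1\leq k\leq n$, $0<\eps\leq1$, $0<\delta\leq1/2$, and
$\Lambda=\log(n/(\eps\delta))$. Algorithm~\ref{alg} satisfies \eqref{eq:goal} with
$C=C_k$, with probability at least $1-\delta$. It makes
$O(kn^{1+1/k}\Lambda+n\Lambda^3)$ queries of accuracy $\eps/15$.
\end{theorem}

\begin{theorem}[Matching lower bound]\label{thm:lower}
Let $k\geq1$, $n\geq2^k(k+1)$, $C<C_{k+1}$, $0<\eps<(C_{k+1}-C)/8$, and
$\delta<1/(2n)$. Every algorithm that satisfies \eqref{eq:goal} with probability
at least $1-\delta$ for the distance $W_1$ on $([0,1]^{n+1},\ell_\infty)$ makes
more than $\frac14\lfloor(n/(k+1))^{1/k}\rfloor^{k+1}$ queries in the worst case.
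This holds even if all answers are exact.
\end{theorem}

Fix $C\geq3$ and a small $\eps>0$, and let $\delta=n^{-2}$. The two theorems show
that selection in a general IPM has query complexity $\tilde\Theta(n^{1+1/k})$
when $C_k\leq C<C_{k+1}$. For $C\geq4$, taking $k=\lceil\log n\rceil$ gives
$\tilde O(n)$ queries. The first step of this staircase already occurs in total
variation, where we also obtain the dependence on $\delta$.

\begin{theorem}[Scheff\'e sets]\label{thm:tv}
Let $n\geq4$, $0\leq C<2+\sqrt3$, $0<\eps<(2+\sqrt3-C)/20$, $0<\delta\leq1/8$, and
$\eta>0$. Suppose that an algorithm satisfies \eqref{eq:goal} in total variation
with probability at least $1-\delta$, using only the masses that $P$ and the
hypotheses assign to Scheff\'e sets, to accuracy $\eta$. Then it makes
$\Omega(\min\{n/\delta,n^2\})$ queries in the worst case.
\end{theorem}

For fixed $\eps$ and $3\leq C<2+\sqrt3$, this matches the algorithms
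of~\cite{AACS26,MS08} up to logarithmic factors. The constant $2+\sqrt3$ is sharp
for quadratic complexity, because Theorem~\ref{thm:upper} attains it with
$\tilde O(n^{3/2})$ queries.

Our lower bounds concern queries to discriminators. They do not apply to
algorithms that inspect densities, such as that of~\cite{Zou26}. For total
variation we do not determine the smallest factor attainable with nearly linearly
many Scheff\'e queries at high probability. We show only that it lies in
$[2+\sqrt3,4]$.

\subsection{Overview of the method}

The test between $i$ and $j$ splits $d(H_i,H_j)$ into a lower bound on $d(P,H_i)$
and a lower bound on $d(P,H_j)$. We first filter the hypotheses, as
in~\cite{ABS24,AACS26}. This gives a number $r\lesssim\OPT$ and a short list of
\emph{core} hypotheses. Comparing $i$ with the core gives a \emph{level}
$b(i)\geq r$, which is also a lower bound on $d(P,H_i)$ up to $O(\eps)$. A path
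through a typical core member shows that
\[
 d(H_i,H_j)\leq b(i)+b(j)+2r\qquad\text{for all }i,j,
\]
including the pairs that we never query.

Write $C=2+\lambda$. Informally, $i$ \emph{threatens} $j$ if our bounds would not
justify returning $j$ in case $i$ is optimal. The inequality above forces
$\lambda b(i)<b(j)+2r$ for every threat. If $i$ has a threat of its own, we learn
that $d(P,H_i)\gtrsim\lambda r$, and this dismisses $i$ as long as
$b(j)+2r\leq\lambda^2r$.

The algorithm tries to dismiss all threats of its current candidate by random
sampling. If it fails on some $i$, then $i$ has fewer threats by a factor
$n^{1/k}$, and $i$ becomes the candidate. After $k-1$ moves no threats remain.
Each move raises the bound on $b/r$ from $\rho$ to $(\rho+2)/\lambda$.
Equation~\eqref{eq:root} says that $k-1$ moves starting from $1$ end exactly at
$\lambda$.

The lower bound makes all these inequalities tight. It has $k+1$ types of
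hypotheses, one for each level. Every hypothesis below the last type is far from a
hidden block of the next type. The blocks shrink by a factor of order $n^{1/k}$
from one type to the next, so verifying any output is expensive. In total
variation, we conceal the optimal hypothesis by adding a region where all
densities are nearly equal and are ordered in a carefully chosen way.

The quantities obtained from one test are the semi-distances
of~\cite{DL01,MS08,AACS26}. Aamand et al.\ also exploit vertices of small degree
when $\OPT$ is known. Hiding the deviation of $P$ from the best hypothesis is the
idea behind the factor-$3$ lower bounds of~\cite{BKM19,AACS26}. Step-shaped
tradeoffs between queries and approximation are known for \emph{deterministic}
selection with imprecise comparisons~\cite{AFHN16} and for deterministic metric
$1$-median~\cite{Cha18}. Ours holds for randomized algorithms.

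\section{Preliminaries}

\subsection{Problem setting and computational model}

An instance consists of $P,H_1,\ldots,H_n$ and functions $f_{ij}=-f_{ji}\in\cF$
with $H_if_{ij}-H_jf_{ij}=d(H_i,H_j)$ for $i\neq j$. Put $H_0=P$. A query is a
triple $(i,j,l)$ with $l\in\{0,\ldots,n\}$. At accuracy $\eta$, its answer is a
number within $\eta$ of $H_lf_{ij}$. All answers are fixed before the algorithm
starts. Algorithms may be randomized and adaptive, and have no other access to the
instance. For total variation, $\cF$ consists of the functions bounded by $1/2$,
and $f_{ij}$ equals $1/2$ on the Scheff\'e set and $-1/2$ off it.

Our algorithm uses only $l\in\{0,i,j\}$, and can be run from samples. Draw
$N=O(\eta^{-2}\log(n/\delta))$ samples from each distribution, and answer queries
by empirical means. By Hoeffding's inequality and a union bound, all answers have
accuracy $\eta$ with probability at least $1-\delta$. Theorem~\ref{thm:upper}
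therefore gives an algorithm with $O(\eps^{-2}\log(n/\delta))$ target samples and
running time $\tilde O(n^{1+1/k}/\eps^2)$, when samples and evaluations of
discriminators have unit cost.

\subsection{Notation and semi-distances}

Write $[n]=\{1,\ldots,n\}$, $D_i=d(P,H_i)$, and $d(i,j)=d(H_i,H_j)$. Logarithms are
binary, except for $\ln$. Let $i^*$ be an index with $D_{i^*}=\OPT$. The
semi-distance $w(i,j)=H_if_{ij}-Pf_{ij}$ satisfies
\[
 w(i,j)\leq D_i,\qquad w(i,j)+w(j,i)=d(i,j).
\]
Two queries give an estimate $\hat w(i,j)$ with error at most $2\eta$. Set
$v(i,j)=\max\{\hat w(i,j)+2\eta,0\}$ and $v(i,i)=0$. Then, for all $i,j$,
\begin{equation}\label{eq:v}
 0\leq v(i,j)\leq D_i+4\eta,\qquad d(i,j)\leq v(i,j)+v(j,i).
\end{equation}

\subsection{The thresholds}

For $\lambda\in[1,2]$, define
\begin{equation}\label{eq:rho}
 \rho_0(\lambda)=1,\qquad \rho_{\ell+1}(\lambda)=\frac{\rho_\ell(\lambda)+2}{\lambda}.
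\end{equation}

\begin{lemma}[Threshold identities]\label{lem:thresholds}
For each $\lambda\in[1,2]$, the sequence $\rho_\ell(\lambda)$ is strictly
increasing. Equation~\eqref{eq:root} has a unique positive root $\lambda_k$. It
satisfies $\rho_{k-1}(\lambda_k)=\lambda_k$ and
$\max\{1,2-2^{1-k}\}\leq\lambda_k<\lambda_{k+1}<2$.
\end{lemma}
\begin{proof}
We have $\rho_1=3/\lambda>\rho_0$, and the map in \eqref{eq:rho} is increasing.
This proves the first claim. Unrolling the recursion gives
\[
 \rho_{k-1}(\lambda)=\lambda^{1-k}+2\sum_{s=1}^{k-1}\lambda^{-s}.
\]
The right side is nonincreasing on $(0,\infty)$, and \eqref{eq:root} says that it
equals $\lambda$. Its values at $1$ and $2$ are $2k-1\geq1$ and $2-2^{1-k}<2$. So
the root is unique, lies in $[1,2)$, and is at least $2-2^{1-k}$. Finally,
$\rho_k(\lambda_k)>\rho_{k-1}(\lambda_k)=\lambda_k$ implies
$\lambda_{k+1}>\lambda_k$.
\end{proof}

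\section{Fast selection from pairwise tests}

This section proves Theorem~\ref{thm:upper}. Throughout, put
\[
 \eta=\eps/15,\qquad \Delta=n^{1/k},\qquad \lambda=\lambda_k,\qquad
 \rho_\ell=\rho_\ell(\lambda).
\]
Since $D_i\leq2$, all values of $v$ lie in $[0,3]$. We count evaluations of $v$,
each of which costs two queries.

\subsection{Finding a core}

\begin{lemma}[Core]\label{lem:core}
With probability at least $1-\delta/2$, using $O(n\Delta\Lambda+n\Lambda^3)$
evaluations, one can find a number $r\geq0$, a list $K$ of $s=O(\Lambda)$ indices
(with repetitions), and an index $j_0$, such that:
\begin{enumerate}
\item[(a)] $r\leq D_i+5\eta$ for every $i$;
\item[(b)] for every $i$, fewer than $s/4$ entries $c$ of $K$ have $v(c,i)>r$;
\item[(c)] fewer than $s/4$ entries $c$ of $K$ have $v(j_0,c)>r$;
\item[(d)] fewer than $n/\Delta$ indices $i\in[n]$ have $v(j_0,i)>r$.
\end{enumerate}
\end{lemma}
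\begin{proof}
Draw a list $R$ of $\lceil\Delta\ln(4n/\delta)\rceil$ independent uniform indices.
Compute $a(c)=\max_{i\in R}v(c,i)$ for every $c\in[n]$. For a fixed $c$, the list
misses a fixed set of positions of the $\lceil n/\Delta\rceil$ largest values of
$v(c,\cdot)$ with probability at most $(1-1/\Delta)^{|R|}\leq\delta/(4n)$. Hence,
with probability at least $1-\delta/4$,
\begin{equation}\label{eq:degree}
 |\{i:v(c,i)>a(c)\}|<n/\Delta\qquad\text{for every }c.
\end{equation}

Put $G=\lceil3/\eta\rceil$, $B=\lceil\log(G+1)\rceil+1$,
$I=\lfloor8\ln n\rfloor+1$, and $s=\lceil32\ln(4BIn/\delta)\rceil$. For $t\geq0$,
the procedure $\mathrm{Filter}(t)$ starts from $S=\{c:a(c)\leq t\}$ and repeats
the following steps.
\begin{enumerate}
\item If $S$ is empty, report ``low''.
\item Draw a list $K$ of $s$ independent uniform members of $S$. Evaluate $v(c,i)$
for all $c\in K$ and $i\in[n]$. If (b) holds with $t$ in place of $r$, return $K$.
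\item Otherwise, take an $i$ that violates (b), and delete from $S$ every $c$ with
$v(c,i)>t$.
\end{enumerate}
If the report is ``low'', then each $c$ has some $v(c,i)>t$. By \eqref{eq:v},
$t<D_c+4\eta$ for every $c$.

The call $\mathrm{Filter}(G\eta)$ returns a list, because $v\leq3$. Run binary
search over $t\in\{0,\eta,\ldots,G\eta\}$, keeping an upper endpoint at which a
list was returned and a lower endpoint at which the report was ``low''. The initial
lower endpoint is $-\eta$ by convention. No monotonicity is needed for this
search. After at most $B$ calls, we have a value $r$ with a list $K$, such that
$r=0$ or the call at $r-\eta$ reported ``low''. This proves (a) and (b).

By (b), fewer than $s^2/4$ ordered pairs $(c,c')$ of entries of $K$ have
$v(c,c')>r$. So some entry $j_0$ satisfies (c). Since $a(j_0)\leq r$, property (d)
follows from \eqref{eq:degree}.

It remains to bound the number of iterations. Condition on the current set $S$.
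Suppose that $v(c,i)>t$ for fewer than $|S|/8$ members $c$ of $S$. By Hoeffding's
inequality, this $i$ violates (b) with probability at most $e^{-s/32}$. Take a
union bound over $i$ and the first $I$ iterations of each call. With probability at
least $1-\delta/4$, each of these executions of Step~3 deletes at least one eighth
of $S$. Since $n(7/8)^I<1$, each call then ends within $I$ iterations. The total
cost is at most $n|R|+BIn(s+1)$.
\end{proof}

\subsection{Levels and threats}

Assume that (a)--(d) hold. The \emph{level} $b(i)$ is the least number $b\geq r$
such that fewer than $s/4$ entries $c$ of $K$ have $v(i,c)>b$. All levels can be
computed with $ns$ evaluations.

\begin{lemma}[Level inequalities]\label{lem:levels}
We have $b(j_0)=r$. For all $i,j\in[n]$,
\[
 r\leq b(i)\leq D_i+5\eta,\qquad d(i,j)\leq b(i)+b(j)+2r.
\]
\end{lemma}
\begin{proof}
Property (c) gives $b(j_0)=r$. The level $b(i)$ equals $r$ or one of the values
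$v(i,c)$, so its upper bound follows from (a) and \eqref{eq:v}. Each of the four
conditions
\[
 v(i,c)\leq b(i),\qquad v(c,i)\leq r,\qquad v(j,c)\leq b(j),\qquad v(c,j)\leq r
\]
fails for fewer than $s/4$ entries of $K$. So some entry $c$ satisfies all four.
Now apply \eqref{eq:v} to both terms of $d(i,j)\leq d(i,c)+d(c,j)$.
\end{proof}

Say that $i$ \emph{threatens} $j$ if
\begin{equation}\label{eq:threat}
 v(j,i)>\lambda b(i)\qquad\text{and}\qquad\lambda b(i)<b(j)+2r.
\end{equation}
Let $T(j)$ be the set of indices that threaten $j$. Once the levels are known, one
evaluation decides whether $i\in T(j)$.

\begin{lemma}[Stopping rule]\label{lem:stop}
Suppose that either $T(j)$ is empty, or $b(j)+2r\leq\lambda^2r$ and $T(i)$ is
nonempty for every $i\in T(j)$. Then $D_j\leq(2+\lambda)\OPT+\eps$.
\end{lemma}
\begin{proof}
Put $L=\OPT+5\eta$. Then $b(i^*)\leq L$, and $v(i^*,i)\leq L$ for all $i$. We show
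that $d(i^*,j)\leq(1+\lambda)L$ by considering three cases.

If $v(j,i^*)\leq\lambda b(i^*)$, this follows from \eqref{eq:v}. If
$b(j)+2r\leq\lambda b(i^*)$, it follows from Lemma~\ref{lem:levels}. Otherwise
$i^*\in T(j)$, so some $i'$ threatens $i^*$. Therefore
\[
 L\geq v(i^*,i')>\lambda b(i')\geq\lambda r.
\]
This gives $b(j)+2r\leq\lambda^2r\leq\lambda L$, and Lemma~\ref{lem:levels} applies
again.

Hence $D_j\leq\OPT+(1+\lambda)L\leq(2+\lambda)\OPT+15\eta$.
\end{proof}

\subsection{The iterative procedure}

Algorithm~\ref{alg} moves from a candidate to one of its threats until the stopping
rule applies. If it would exceed the query bound of Theorem~\ref{thm:upper}, it
stops and returns an arbitrary index.

\begin{algorithm}[htbp]
\caption{Selection by descent along threats}\label{alg}
\DontPrintSemicolon
\KwIn{Query access at accuracy $\eps/15$; parameters $k,\eps,\delta$.}
\KwOut{An index in $[n]$.}
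Find $r$, $K$, and $j_0$ by Lemma~\ref{lem:core}, and compute all levels\;
\For{$\ell=0,\ldots,k-2$}{
  Compute $T(j_\ell)$\;
  For each $i\in T(j_\ell)$, draw $\lceil\Delta^{\ell+2}\ln(2kn/\delta)\rceil$
  independent uniform indices, and \emph{dismiss} $i$ if one of them threatens $i$\;
  \lIf{every member of $T(j_\ell)$ is dismissed}{\Return $j_\ell$}
  Let $j_{\ell+1}$ be any member of $T(j_\ell)$ that is not dismissed\;
}
\Return $j_{k-1}$\;
\end{algorithm}

\subsection{Analysis of the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on the success of Lemma~\ref{lem:core}. In iteration $\ell$, an index
$i\in T(j_\ell)$ with $|T(i)|\geq n/\Delta^{\ell+2}$ escapes dismissal with
conditional probability at most $\delta/(2kn)$. So with probability at least
$1-\delta/2$, no such index ever escapes. Assume this event. We claim that every
candidate reached satisfies
\begin{equation}\label{eq:invariant}
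 b(j_\ell)\leq\rho_\ell\,r,\qquad |T(j_\ell)|<n/\Delta^{\ell+1}.
\end{equation}
For $\ell=0$, we have $b(j_0)=r$. Every threat $i$ of $j_0$ has
$v(j_0,i)>\lambda b(i)\geq r$, so the second bound follows from (d). For the
inductive step, $j_{\ell+1}\in T(j_\ell)$ gives
\[
 \lambda b(j_{\ell+1})<b(j_\ell)+2r\leq(\rho_\ell+2)r=\lambda\rho_{\ell+1}r.
\]
Since $j_{\ell+1}$ was not dismissed, $|T(j_{\ell+1})|<n/\Delta^{\ell+2}$. This
proves the claim.

\paragraph{Approximation guarantee.}
Suppose that the algorithm returns $j_\ell$ with $\ell\leq k-2$. Then every threat
of $j_\ell$ has a threat of its own. Moreover, Lemma~\ref{lem:thresholds} gives
\[
 b(j_\ell)+2r\leq\lambda\rho_{\ell+1}r\leq\lambda\rho_{k-1}r=\lambda^2r.
\]
If the algorithm returns $j_{k-1}$, then $|T(j_{k-1})|<n/\Delta^k=1$. In both cases
Lemma~\ref{lem:stop} gives \eqref{eq:goal} with $C=C_k$.

\paragraph{Number of queries.}
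By \eqref{eq:invariant}, iteration $\ell$ makes at most
\[
 n+\frac{n}{\Delta^{\ell+1}}\bigl\lceil\Delta^{\ell+2}\ln(2kn/\delta)\bigr\rceil
 =O(n\Delta\Lambda)
\]
evaluations. Summing over the iterations and adding the cost of the core completes
the proof.
\end{proof}

\section{The matching lower bound}

This section proves Theorem~\ref{thm:lower}. In both of our lower bounds, a query
can only test hidden labels for equality. We use the following estimate.

\begin{lemma}[Guessing a label]\label{lem:guess}
Let $g$ be uniform on a set of size $M$. A procedure proposes values adaptively and
learns only whether each equals $g$. If it makes $q$ proposals in total, then some
proposal equals $g$ with probability at most $2\,\E[q]/M$.
\end{lemma}
\begin{proof}
We may fix the procedure's coins. Let $g_1,\ldots,g_h$ be the distinct values that
it proposes, in order, when all answers are negative. It succeeds with probability
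$h/M$. It proposes $g_t$ whenever $g\notin\{g_1,\ldots,g_{t-1}\}$. Therefore
$\E[q]\geq\sum_{t=1}^h(1-(t-1)/M)\geq h/2$.
\end{proof}

\subsection{The instances}

Now put $\lambda=\lambda_{k+1}$ and $\rho_\ell=\rho_\ell(\lambda)$, so that
\[
 1=\rho_0<\rho_1<\cdots<\rho_k=\lambda<2.
\]
Let $\Delta=\lfloor(n/(k+1))^{1/k}\rfloor$ and $m=\Delta^k$. Partition $[n]$ into
\emph{types} $V_0,\ldots,V_k$, with $|V_\ell|=m$ for $\ell<k$ and $|V_k|\geq m$.
For $1\leq\ell\leq k$, fix $\Delta^\ell$ disjoint \emph{blocks} in $V_\ell$, each
of size $m/\Delta^\ell$. Write $\rho(i)=\rho_\ell$ for $i\in V_\ell$. The algorithm
knows all of this.

Each $i\in V_\ell$ with $\ell<k$ has a hidden \emph{pointer} $\pi(i)$, which is a
block of $V_{\ell+1}$ or the empty set. Indices in $V_k$ have empty pointers. Write
$i\to j$ if $j\in\pi(i)$, and call the pair $\{i,j\}$ \emph{linked} in that case.
An instance is specified by $\pi$ and an index $i^*$ with $\pi(i^*)=\emptyset$.

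On $[n]\cup\{p\}$, define $d(i,i)=d(p,p)=0$ and
\begin{align*}
 d(i,j)&=\rho(i)+\rho(j)+2\cdot\mathbf 1[\{i,j\}\text{ is linked}]\qquad(i\neq j),\\
 d(p,j)&=\rho(i^*)+d(i^*,j).
\end{align*}
This is a metric. Indeed, a detour through a third index $l$ adds $2\rho(l)\geq2$,
and $p$ is attached to $i^*$ by a single edge. Let $H_i$ be the point mass at $i$
and $P$ the point mass at $p$. In the distance $W_1$, we have $D_j=d(p,j)$ and
$\OPT=\rho(i^*)$.

For an unlinked pair, let $f_{ij}(i)=\rho(i)$, $f_{ij}(j)=-\rho(j)$, and
$f_{ij}=0$ elsewhere. For $i\to j$, let
\[
 f_{ij}(i)=\rho(i)+2,\qquad f_{ij}(j)=-\rho(j),\qquad f_{ij}(p)=0,\qquad
 f_{ij}(l)=1\quad(l\in[n]\setminus\{i,j\}),
\]
and put $f_{ji}=-f_{ij}$.

\begin{lemma}[Properties of the instances]\label{lem:instances}
Each $f_{ij}$ is $1$-Lipschitz and satisfies $f_{ij}(i)-f_{ij}(j)=d(i,j)$.
Moreover, $D_j=C_{k+1}\OPT$ if $j\to i^*$, and also if $j\in V_k$ and $i^*\in V_0$.
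\end{lemma}
\begin{proof}
The identity for $f_{ij}(i)-f_{ij}(j)$ holds by definition. For distinct indices
$a,l$ we have $d(a,l)\geq\rho(a)+1$, and for every $a$ we have
$d(p,a)\geq\rho(a)\geq1$. These bounds verify all remaining Lipschitz constraints
except the one between $i$ and $p$ when $i\to j$. In that case $i\neq i^*$, because
$\pi(i^*)$ is empty. So $d(p,i)\geq2\rho(i^*)+\rho(i)\geq\rho(i)+2$.

If $j\in V_\ell$ and $j\to i^*$, then
$D_j=2\rho_{\ell+1}+\rho_\ell+2=(2+\lambda)\rho_{\ell+1}$. If $j\in V_k$ and
$i^*\in V_0$, the pair is unlinked and $D_j=2+\rho_k=2+\lambda$.
\end{proof}

Divide all distances and discriminators by $8$. The diameter is then at most one,
and $\OPT\geq1/8$. The map $a\mapsto(d(a,a'))_{a'}$ embeds the space isometrically
into $([0,1]^{n+1},\ell_\infty)$. Each discriminator extends to a $1$-Lipschitz
function from that cube to $[-1,1]$. By the assumption on $\eps$, an index $j$ with
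$D_j=C_{k+1}\OPT$ violates \eqref{eq:goal}.

The answer to a query $(i,j,l)$ depends on the instance only through whether
$\{i,j\}$ is linked. In particular, it does not otherwise depend on $i^*$.

\subsection{Analysis of the queries}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an algorithm always makes at most $Q\leq m\Delta/4$ queries. Give each
$i\notin V_k$ an independent, uniformly random nonempty pointer. Run the algorithm
on the resulting answers, and let $J$ be its output. Call $i$ \emph{exposed} if the
algorithm queries a pair $\{i,j\}$ with $i\to j$. No index in $V_k$ is exposed.

For $\ell<k$, let $Q_\ell$ count the queries on pairs with one index in $V_\ell$
and the other in $V_{\ell+1}$. Fix $i\in V_\ell$ and condition on all other
pointers. Each query on a pair $\{i,j\}$ with $j\in V_{\ell+1}$ makes at most one
proposal for $\pi(i)$, which has $\Delta^{\ell+1}$ possible values. No other query
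depends on $\pi(i)$. By Lemma~\ref{lem:guess}, the expected number of exposed
indices in $V_\ell$ is at most $2\,\E[Q_\ell]/\Delta^{\ell+1}$.

Let $U=\pi(J)$ if $J\notin V_k$, and let $U=V_0$ if $J\in V_k$. In either case $U$
is a subset of some $V_\ell$ and has size $m/\Delta^\ell$. If all of $U$ is exposed,
then $\ell<k$ and at least $m/\Delta^\ell$ indices in $V_\ell$ are exposed. Markov's
inequality gives
\[
 \Pr[\text{all of }U\text{ is exposed}]
 \leq\sum_{\ell<k}\frac{2\,\E[Q_\ell]}{\Delta^{\ell+1}}\cdot\frac{\Delta^\ell}{m}
 \leq\frac{2Q}{m\Delta}\leq\frac12.
\]

Now choose $i^*$ uniformly from $[n]$, independently of everything else, and
replace its pointer by the empty set. This gives a valid random instance. With
probability at least $1/(2n)$, the index $i^*$ is an unexposed member of $U$. On
that event, the replacement changes none of the answers received, so the algorithm,
with the same coins, again returns $J$. Since $J\neq i^*$, the pointer of $J$ is
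unchanged. Lemma~\ref{lem:instances} gives $D_J=C_{k+1}\OPT$.

So some instance has failure probability at least $1/(2n)>\delta$. A correct
algorithm must therefore make more than $m\Delta/4=\Delta^{k+1}/4$ queries.
\end{proof}

\section{Scheff\'e sets in total variation}

This section proves Theorem~\ref{thm:tv}. We use two types of hypotheses, as in the
case $k=1$ above. The discriminators are now determined by the densities, so we
must arrange that the actual Scheff\'e sets do not reveal $i^*$.

\subsection{The hypotheses}

Let $m=\lfloor n/2\rfloor$, $M=\min\{m,\lfloor1/(4\delta)\rfloor\}$, and
$\beta=\sqrt3-1$. Split $[n]$ into types $A$ and $B$ with $|A|=m$. Each index has a
label $g(i)\in\{0,\ldots,M\}$. The labels in $B$ are fixed, and take exactly the
values $1,\ldots,M$. There are two scenarios, each with a parameter $o$.
\begin{itemize}
\item In \emph{Scenario A}, $i^*\in A$ is the only index with label $0$, and $o=1$.
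\item In \emph{Scenario B}, no label is $0$, $i^*\in B$, and $o=1+\beta$.
\end{itemize}

A point of $\cX$ is a pair $(\omega,\sigma)$. Here $\sigma$ is an ordering of $[n]$,
and $\omega$ lies in one of three disjoint regions. A probability measure $\mu$
gives mass $1/3$ to each region, and is uniform in $\omega$ within it. We define
functions $x_1,\ldots,x_n$ and $y$ as follows.
\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
Region & $\omega$ & $x_i$ for $i\in A$ & $x_i$ for $i\in B$ & $y$\\
\midrule
1 & $(s_0,\ldots,s_M)\in\{\pm1\}^{M+1}$ & $6s_{g(i)}$ & $-6s_{g(i)}$ & $0$\\
2 & $u\in\{\pm1\}$ & $0$ & $3\beta u$ & $0$\\
3 & $z\in\{\pm1\}$ & $0$ & $0$ & $-3z$\\
\bottomrule
\end{tabular}
\end{center}
In Regions 1 and 2, $\sigma$ is uniform and independent of $\omega$. In Region 3,
$\sigma$ has a law $\nu$, specified below, when $z=1$. When $z=-1$, it is the
reversal of an ordering with law $\nu$.

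Write $\langle f,f'\rangle=\int ff'\,d\mu$ and $\|f\|=\int|f|\,d\mu$. Let
$t_i(\sigma)=(\frac{n+1}2-\mathrm{pos}_\sigma(i))/n$, where
$\mathrm{pos}_\sigma(i)$ is the position of $i$ in $\sigma$. For $\tau=1/10$ and a
small $\gamma\in(0,\min\{\eta,1/10\}]$, define the densities of $H_i$ and $P$ by
\[
 h_i=1+\tau x_i+\gamma t_i,\qquad p=h_{i^*}+\tau o\,y.
\]
These functions are positive. Negating $\omega$ and reversing $\sigma$ preserves
$\mu$ and negates $x_i$, $t_i$, and $y$. So they integrate to one.

Put $\varphi_{ij}=\sgn(h_i-h_j)=2f_{ij}$. Where $x_i\neq x_j$, we have
$\tau|x_i-x_j|>\gamma$, so $\varphi_{ij}=\sgn(x_i-x_j)$. Elsewhere,
$\varphi_{ij}=1$ if $i$ precedes $j$ in $\sigma$, and $\varphi_{ij}=-1$ if not.
With $\sgn0=0$, it follows that
\begin{equation}\label{eq:inner}
 \langle1,\varphi_{ij}\rangle=0,\qquad
 \langle x_l,\varphi_{ij}\rangle=\langle x_l,\sgn(x_i-x_j)\rangle,\qquad
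 \langle y,\varphi_{ij}\rangle=-\kappa(i,j),
\end{equation}
where $\kappa(i,j)=\nu(i\text{ precedes }j)-\nu(j\text{ precedes }i)$.

For indices of the same type, $\|x_i-x_j\|$ is $2$ if their labels differ and $0$
if they agree. For indices of different types, it is $2+\beta$ if their labels
differ and $4+\beta$ if they agree. Also $\|y\|=1$, and $y$ vanishes on the support
of every $x_i$. Hence
\begin{equation}\label{eq:tvdist}
 \OPT\leq\TV(P,H_{i^*})=\frac{\tau o}2,\qquad
 \TV(P,H_j)\geq\frac\tau2\bigl(o+\|x_{i^*}-x_j\|\bigr)-\frac\gamma2.
\end{equation}
Call $j$ \emph{bad} if $j\in B$ in Scenario A, or if $j\in A$ and $g(j)=g(i^*)$ in
Scenario B. For a bad $j$, the quantity $o+\|x_{i^*}-x_j\|$ equals $3+\beta$ or
$5+2\beta$, respectively. Both equal $(2+\sqrt3)o$. By \eqref{eq:tvdist} and the
assumption on $\eps$, every bad index violates \eqref{eq:goal} when $\gamma$ is
small enough.

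\subsection{Hiding the optimal hypothesis}

Define
\[
 W(i,j)=\langle x_i-x_{i^*}-oy,\varphi_{ij}\rangle
       =\langle x_i-x_{i^*},\sgn(x_i-x_j)\rangle+o\,\kappa(i,j).
\]
Up to scaling and an error of order $\gamma$, this is the semi-distance. Note that
$W(i,j)+W(j,i)=\|x_i-x_j\|$.

\begin{lemma}[Choice of orderings]\label{lem:orders}
In each scenario, one can choose $\nu$ so that
\[
 W(i,j)=\begin{cases}
 1&\text{if $i,j$ have the same type and }g(i)\neq g(j),\\
 0&\text{if $i,j$ have the same type and }g(i)=g(j),\\
 1&\text{if }i\in A,\ j\in B,\ g(i)\neq g(j),\\
 3&\text{if }i\in A,\ j\in B,\ g(i)=g(j).
 \end{cases}
\]
Consequently, $W(j,i)=1+\beta$ for all $j\in B$ and $i\in A$.
\end{lemma}
\begin{proof}
By the identity for $W(i,j)+W(j,i)$, it suffices to check one orientation of each
pair. For pairs of different types we take $i\in A$.

A \emph{grouped ordering} of a set of indices is obtained as follows. Order their
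labels uniformly at random. Within each label, list the members of $A$ and then
those of $B$, each in uniformly random order. In the four cases of the statement, a
grouped ordering gives $\kappa(i,j)=0,0,0,1$. In the same four cases, Region~1
contributes $1,0,1,2$ to $\langle x_i,\sgn(x_i-x_j)\rangle$. The sums are the
required values. If neither $i$ nor $j$ has the label of $i^*$, then independence
shows that Region~1 contributes nothing to
$\langle x_{i^*},\sgn(x_i-x_j)\rangle$.

\emph{Scenario A.} Let $\nu$ put $i^*$ first, followed by a grouped ordering of the
rest. Region~2 contributes nothing to $W(i,j)$ in the orientations considered. So
pairs that avoid $i^*$ have the required values. For the other pairs,
$W(i^*,j)=\kappa(i^*,j)=1$.

\emph{Scenario B.} Let $A_*$ and $B_*$ be the members of $A$ and $B$ with label
$g(i^*)$. Let $\nu'$ list $B$ and then $A$, each in uniformly random order. Let
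$\nu''$ list $B_*$ first and $A_*$ last, each in uniformly random order, with a
grouped ordering of the rest in between. Take
\[
 \nu=\frac{\beta\nu'+\nu''}{1+\beta},\qquad\text{so that}\qquad
 o\,\kappa=\beta\kappa'+\kappa''.
\]
For $i\in A$ and $j\in B$, Region~2 contributes $\beta$ to $W(i,j)$, and
$\beta\kappa'(i,j)=-\beta$. For indices of the same type, both terms vanish. Thus
$W(i,j)$ is the contribution of Region~1 plus $\kappa''(i,j)$. There are three
kinds of pairs.
\begin{itemize}
\item Neither index has label $g(i^*)$. The calculation for grouped orderings
applies.
\item One index is in $B_*$; call it $j$. Then $x_j=x_{i^*}$, so Region~1
contributes its share of $\|x_i-x_j\|$. This share is $0$ for $i\in B_*$, is $4$
for $i\in A_*$, and is $2$ otherwise. The corresponding values of $\kappa''(i,j)$
are $0,-1,-1$. So $W(i,j)$ is $0,3,1$, as required.
\item One index $i$ is in $A_*$, and $j\notin B_*$. If $j\in A_*$, both terms
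vanish. Otherwise, $x_i-x_{i^*}=2x_i$ on Region~1, which therefore contributes $2$.
Since $\kappa''(i,j)=-1$, we get $W(i,j)=1$.\qedhere
\end{itemize}
\end{proof}

Answer the query $(i,j,l)$ by
\[
 \frac\tau2\langle x_l,\varphi_{ij}\rangle\quad\text{if }l\geq1,\qquad
 \frac\tau2\bigl(\langle x_i,\varphi_{ij}\rangle-W(i,j)\bigr)\quad\text{if }l=0.
\]
By \eqref{eq:inner}, these answers have error at most $\gamma/4\leq\eta$. The
coordinates $s_0,\ldots,s_M$ are exchangeable. So by \eqref{eq:inner} and
Lemma~\ref{lem:orders}, an answer depends only on the types of the indices in the
query and on which of their labels agree. This rule is the same in both scenarios.

\subsection{Analysis of the queries}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Suppose that an algorithm always makes at most $Q\leq mM/48$ queries. Give the
members of $A$ independent uniform labels in $[M]$. Run the algorithm on the
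resulting answers, and let $J$ be its output. Call $i\in A$ \emph{exposed} if some
query contains $i$ and another index with the same label.

Condition on all labels except $g(i)$. A query containing $i$ then makes at most
two proposals for $g(i)$. Summed over $i\in A$, there are at most $6Q$ proposals.
By Lemma~\ref{lem:guess}, the expected fraction of $A$ that is exposed is at most
$12Q/(mM)\leq1/4$.

First suppose that $\Pr[J\in A]\geq1/2$. Use Scenario B, with $g(i^*)$ uniform in
$[M]$ and independent of the labels and coins. The answers do not depend on $i^*$.
So $J$ is bad with probability at least $1/(2M)>\delta$.

Otherwise, $\Pr[J\in B]>1/2$. Choose an independent uniform $i^*\in A$, change its
label to $0$, and use Scenario A. If $i^*$ was not exposed, none of the answers
received changes. So the algorithm returns a bad index with probability more than
$1/2-1/4>\delta$.

In either case, the algorithm fails on some instance with probability more than
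$\delta$. A correct algorithm therefore needs more than
$mM/48=\Omega(\min\{n/\delta,n^2\})$ queries.
\end{proof}

\section*{AI Disclosure}
An AI system (Claude) produced the results, proofs, and text of this paper. They
have not been independently refereed or formally verified.

\end{document}
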